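# A CONVERSE TO DOUBLE-BOSONISATION AND THE STRUCTURE OF GRADED QUASITRIANGULAR HOPF ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract** Majid's double-bosonisation turns a finite-dimensional braided group $B$ over a quasitriangular Hopf algebra $H$ into a quasitriangular Hopf algebra $U(B)$. We strengthen this existence theorem to a classification in the graded case. Every $\mathbb Z$-graded quasitriangular Hopf algebra, of any dimension and over any field, has a canonical twist which contains a double-bosonisation with the same quasitriangular structure. The two coincide exactly when the components of nonzero degree annihilate all transparent modules, and the pair $(H,B)$ is then unique up to twisting. As an application, every $\mathbb Z$-grading of a factorisable Hopf algebra in characteristic zero comes from a twisted double-bosonisation. We also prove that every finite-dimensional $\mathbb Z$-graded Hopf algebra has a triangular decomposition.

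**Contents**

1. Introduction
2. Preliminaries
3. Braided group associated to a graded quasitriangular Hopf algebra
4. Recovering $(H,B)$ from the twist class of $U(B)$
5. Factorisable quantum groups and quantum doubles

A. Appendix: Triangular decomposition of graded Hopf algebras

## 1 Introduction

Braided groups, or Hopf algebras in braided categories, are tied to ordinary Hopf algebras in both directions. Bosonisation [1] produces a Hopf algebra from a braided group. Radford's theorem [2], in the braided form of [3], extracts a braided group from any Hopf algebra with a projection. This converse is what makes bosonisation a tool for classification.

The double-bosonisation theorem [4, Theorem 3.2, Proposition 3.6] glues the bosonisations of $B$ and of its dual into a quasitriangular Hopf algebra $U(B)=B^*\otimes H\otimes B$. A related construction is due to Sommerhäuser [5]. Double-bosonisation has since been used to build the quantum groups $U_q(\mathfrak g)$ inductively [6], and there are criteria for its representation category to be non-degenerate [7] or modular [8].

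The present paper supplies a converse. If $B$ is positively graded and connected, then $U(B)$ is $\mathbb Z$-graded and its quasitriangular structure has degree zero. We show in Section 3 that such a grading, on an arbitrary quasitriangular Hopf algebra $U$, already determines a twist $J$, a pair $(H,B)$ and an inclusion $U(B)\subseteq U^J$ of quasitriangular Hopf algebras. Equality holds if and only if the elements of nonzero degree act as zero on every transparent module. In Section 4 we prove uniqueness. Thus double-bosonisation is a bijection between twist classes of graded pairs $(H,B)$ and twist classes of graded quasitriangular Hopf algebras with this property.

The closest earlier results known to us assume part of the structure that we construct. Radford [9] showed that a minimal quasitriangular Hopf algebra is a quotient of a quantum double. Masuoka [10] described such Hopf algebras explicitly when they are pointed, generated by skew-primitives and of characteristic zero. Laugwitz [11] identified certain Hopf algebras with a given triangular decomposition over a group algebra as asymmetric braided doubles. Creutzig, Lentner and Rupert [12], and Lentner [13], recognise a braided category as a relative centre from a given commutative algebra and information about its modules. Here no Cartan subalgebra, triangular decomposition or commutative algebra is given, and nothing is assumed about generators or the coradical.

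The main difficulty is that the required Cartan and Borel Hopf subalgebras need not exist before twisting. We obtain the twist by the method of Etingof and Kazhdan [14], who use a tensor product of two Verma modules as a coalgebra; see [15] for a parabolic version. In their setting this tensor product is free by the Poincaré–Birkhoff–Witt theorem, for which we need a substitute.

The substitute is proved in Appendix A: every finite-dimensional $\mathbb Z$-graded Hopf algebra has a triangular decomposition. Such a decomposition is the standing hypothesis of the highest weight theory of Bellamy and Thiel [16], and it had been established for particular families [17, 18]. Our proof uses Skryabin's freeness theorem [19].

In Section 5 we treat factorisable Hopf algebras in characteristic zero, where both the condition on transparent modules and the condition on the degree of the quasitriangular structure are automatic. This extends the inductive construction proposed in [4] for $U_q(\mathfrak g)$ to all such Hopf algebras.

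The ground field $k$ is arbitrary unless we say otherwise. Quasitriangular structures lie in the algebraic tensor square, so completed and weakly quasitriangular structures are not considered.

## 2 Preliminaries

We fix notation and state the results to be used. General references are [20, 21].

**1.** A quasitriangular structure on a Hopf algebra $U$ is an invertible $\mathcal R\in U\otimes U$ with

$$(\Delta\otimes\mathrm{id})\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad(\mathrm{id}\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12},\qquad \Delta^{\rm op}(u)\mathcal R=\mathcal R\Delta(u).\tag{1}$$

The antipode is then bijective, $\mathcal R^{-1}=(S\otimes\mathrm{id})\mathcal R$, and the counit applied to either factor of $\mathcal R$ gives $1$. The *first legs* of a tensor $X$ are the elements $(\mathrm{id}\otimes\phi)X$ for linear forms $\phi$, and *second legs* are defined similarly. The first legs and the second legs of $\mathcal R$ each form a subcoalgebra. Together they generate a finite-dimensional Hopf subalgebra $U_{\mathcal R}$ [9].

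A left module $V$ is *transparent* if $\mathcal R_{21}\mathcal R$ acts as the identity on $V'\otimes V$ for every module $V'$. A finite-dimensional $U$ is *factorisable* if every element is a second leg of $\mathcal R_{21}\mathcal R$. In that case $U$ acts on transparent modules through the counit.

A *twist* is an invertible $J\in U\otimes U$ with

$$(\Delta\otimes\mathrm{id})(J)J_{12}=(\mathrm{id}\otimes\Delta)(J)J_{23},\qquad(\epsilon\otimes\mathrm{id})J=1=(\mathrm{id}\otimes\epsilon)J.\tag{2}$$

The quasitriangular Hopf algebra $U^J$ is the algebra $U$ with $\Delta^J=J^{-1}\Delta(\ )J$ and $\mathcal R^J=J_{21}^{-1}\mathcal RJ$. Twisting preserves transparency and factorisability.

**2.** *Graded* means $\mathbb Z$-graded, with structure maps of degree zero. In a *graded quasitriangular Hopf algebra* we require $\mathcal R$ to have total degree zero. Two such Hopf algebras are *twist-equivalent* if one is isomorphic, with its grading and quasitriangular structure, to a twist of the other by an element of degree zero. We call $\mathcal R$ *polarised* if $\mathcal R\in U_{\le0}\otimes U_{\ge0}$. The same then holds for $\mathcal R^{-1}$.

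Write $X^+=X\cap\ker\epsilon$. In any graded Hopf algebra, $U_{\ge0}^+$ and $U_{<0}$ are coideals. Hence the Verma modules

$$M=U/U\,U_{\ge0}^+,\qquad W=U/U\,U_{<0}$$

are coalgebras in the category of left $U$-modules. The classes of $1$ are grouplike elements $m\in M$ and $w\in W$. We have $M_{>0}=0$, $M_0=km$ and $W_{<0}=0$. As modules, $M$ and $W$ are unchanged by a twist of degree zero.

If $U$ is graded quasitriangular, we give $M\otimes W$ the tensor product coalgebra structure for the braiding $x\otimes y\mapsto\mathcal R^{-1}(y\otimes x)$. Its coproduct $\delta$ is a module map, and on $\xi=m\otimes w$ it is

$$\delta\xi=m\otimes\mathcal R^{-1}(w\otimes m)\otimes w.\tag{3}$$

If $\mathcal R$ is polarised, then $\mathcal R^{\pm1}(w\otimes m)=w\otimes m$, so $\delta\xi=\xi\otimes\xi$.

**3.** Let $(H,r)$ be quasitriangular. We write $r=r^{(1)}\otimes r^{(2)}$, $r^{-1}=r^{-(1)}\otimes r^{-(2)}$ and $\bar H=(H,r_{21}^{-1})$. Right and left $H$-modules are braided, respectively, by

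$$\Psi(x\otimes y)=y\triangleleft r^{(1)}\otimes x\triangleleft r^{(2)},\qquad \Psi(x\otimes y)=r^{(2)}\triangleright y\otimes r^{(1)}\triangleright x.$$

Let $B$ be a braided group in right $H$-modules, with coproduct $\underline\Delta b=b_{\underline1}\otimes b_{\underline2}$. Let $C$ be one in left $\bar H$-modules, with coproduct $\bar\Delta c=c_{\bar1}\otimes c_{\bar2}$. Their bosonisations $H\ltimes B$ and $C\rtimes H$ are given by

$$\begin{aligned}bh&=h_1(b\triangleleft h_2),&\Delta b&=b_{\underline1}\triangleleft r^{(1)}\otimes r^{(2)}b_{\underline2},\\ hc&=(h_1\triangleright c)h_2,&\Delta c&=c_{\bar1}r^{-(1)}\otimes r^{-(2)}\triangleright c_{\bar2}.\end{aligned}\tag{4}$$

The two product rules and (1) imply

$$\begin{aligned}r^{-1}(b\otimes1)r&=b\triangleleft r^{(1)}\otimes r^{(2)},& r(1\otimes b)r^{-1}&=r^{-(1)}\otimes b\triangleleft r^{-(2)},\\ r(c\otimes1)r^{-1}&=r^{(1)}\triangleright c\otimes r^{(2)},& r^{-1}(1\otimes c)r&=r^{-(1)}\otimes r^{-(2)}\triangleright c.\end{aligned}\tag{5}$$

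Conversely, let $\pi:P\to H$ be a Hopf algebra projection onto a Hopf subalgebra. By [2, 3], multiplication gives $H\otimes\tilde B\cong P\cong\tilde C\otimes H$, where

$$\tilde B=\{b:\pi(b_1)\otimes b_2=1\otimes b\},\qquad\tilde C=\{c:c_1\otimes\pi(c_2)=c\otimes1\}.$$

These subalgebras are braided groups in right and left crossed $H$-modules respectively. The actions are adjoint, and the coactions are $(\mathrm{id}\otimes\pi)\Delta$ and $(\pi\otimes\mathrm{id})\Delta$. The coproducts are $(\mathrm{id}\otimes p_+)\Delta$ and $(p_-\otimes\mathrm{id})\Delta$, where $p_+(hb)=\epsilon(h)b$ and $p_-(ch)=c\,\epsilon(h)$.

If the coaction on $\tilde B$ is $b\triangleleft r^{(1)}\otimes r^{(2)}$, then $P$ is the bosonisation $H\ltimes\tilde B$. If the coaction on $\tilde C$ is $r^{-(1)}\otimes r^{-(2)}\triangleright c$, then $P$ is the bosonisation $\tilde C\rtimes H$.

**4.** Let $B$ be a finite-dimensional braided group in right $H$-modules. Its antipode $\underline S$ is bijective [22]. The dual $B^*$ is a braided group in left $H$-modules. Writing its coproduct as $c'\otimes c''$, we have

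$$\langle h\triangleright c,b\rangle=\langle c,b\triangleleft h\rangle,\quad\langle cd,b\rangle=\langle c,b_{\underline1}\rangle\langle d,b_{\underline2}\rangle,\quad\langle c,ab\rangle=\langle c',a\rangle\langle c'',b\rangle.$$

Let $\bar C$ be $B^*$ with the coproduct $\bar\Delta c=\Psi^{-1}(c'\otimes c'')$. Majid's theorem [4, Theorem 3.2, Proposition 3.6, Remark 3.7] concerns the algebra $U(B)$ generated by $\bar C\rtimes H$ and $H\ltimes B$, amalgamated over $H$, with the relations

$$b_{\underline1}c_{\bar1}r^{-(1)}\langle r^{-(2)}\triangleright c_{\bar2},b_{\underline2}\rangle=\langle c_{\bar1},b_{\underline1}\triangleleft r^{(1)}\rangle\,r^{(2)}c_{\bar2}b_{\underline2}.\tag{6}$$

It states that $U(B)\cong\bar C\otimes H\otimes B$ by multiplication, that $U(B)$ is a Hopf algebra with the coproducts (4), and that it has the quasitriangular structure

$$\Big(\sum_af^a\otimes\underline Se_a\Big)r.\tag{7}$$

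Here $\{e_a\}$ and $\{f^a\}$ are dual bases of $B$ and $\bar C$.

We call $(H,B)$ a *graded pair* if moreover $B=\bigoplus_{n\ge0}B_n$ is graded by $H$-submodules, with $B_0=k$. Then $U(B)$ is graded, with $H$ in degree $0$ and $(B_n)^*$ in degree $-n$, and (7) is polarised.

Two graded pairs are *twist-equivalent* if there are a twist $G$ of $H$ and a graded Hopf algebra isomorphism $(H\ltimes B)^G\to H'\ltimes B'$ taking $r^G$ to $r'$; cf. [23]. For $G=1$ this is just an isomorphism of pairs, since it commutes with the projections to degree zero.

**5.** The wedge of subspaces, $X\wedge Y=\Delta^{-1}(X\otimes U+U\otimes Y)$, is associative, and $0\wedge0=0$. The spaces $X\wedge0$ and $0\wedge X$ are the largest right coideal and the largest left coideal contained in $X$. They are graded subalgebras if $X$ is one. A subcoalgebra contains the coradical if and only if its wedge powers exhaust $U$ [21].

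We use the following graded form of a theorem of Radford, cf. [24].

> (F) *If a graded Hopf subalgebra $U'$ contains the coradical of $U$, then $U$ is a free right $U'$-module with a homogeneous basis containing $1$.*

Indeed, the wedge powers $F_n$ of $U'$ are graded subcoalgebras and right $U'$-submodules, and $\Delta F_{n+1}\subseteq F_n\otimes U+F_{n+1}\otimes U'$. Thus $F_{n+1}/F_n$ is a graded Hopf module over $U'$. It is free on its coinvariants, and we lift homogeneous bases of these.

## 3 Braided group associated to a graded quasitriangular Hopf algebra

Consider the following condition on a graded quasitriangular Hopf algebra. It is invariant under twist-equivalence.

> (T) *For every $n\ne0$, the component $U_n$ annihilates every transparent module.*

**Theorem 3.1** *Let $(U,\mathcal R)$ be a graded quasitriangular Hopf algebra, of any dimension.*

(i) *There are a canonical twist $J$ of degree zero and a canonical graded pair $(H,B)$ such that $U(B)$ is a graded Hopf subalgebra of $U^J$ and*

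$$\mathcal R=J_{21}\Big(\sum_af^a\otimes\underline Se_a\Big)\,r\,J^{-1}.$$

*Here $H$ is the largest Hopf subalgebra of $U^J$ in degree zero. It contains the coradical, and $U^J$ is free over $U(B)$.*

(ii) *$U^J=U(B)$ if and only if* (T) *holds.*

(iii) *Double-bosonisation is a bijection from twist-equivalence classes of graded pairs to twist-equivalence classes of graded quasitriangular Hopf algebras satisfying* (T).

Parts (i) and (ii) occupy this section, and (iii) is completed in Section 4. We first construct $J$. Put

$$Q_+=U_{\ge0}\wedge0,\qquad N_-=0\wedge(k\oplus U_{<0}).$$

**Lemma 3.2** *Let $U$ be a finite-dimensional graded Hopf algebra.*

(a) *The maps $N_-\to M$, $n\mapsto nm$, and $Q_+\to W$, $q\mapsto qw$, are bijective.*

(b) *The module $M\otimes W$ is free of rank one on $\xi=m\otimes w$.*

(c) *$Q_+=\{u:u_1m\otimes u_2=m\otimes u\}$.*

(d) *The map $u\mapsto uw$ is injective on $0\wedge(k\oplus U_{>0})$.*

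**Proof** See Appendix A, which is independent of Sections 3–5. □

**Lemma 3.3** *Let $U$ be finite-dimensional and graded quasitriangular. If $\mathcal R(w\otimes m)=w\otimes m$, then $\mathcal R$ is polarised.*

**Proof** Let $Y$ be the space of first legs of $\mathcal R(1\otimes m)\in U\otimes M$. The components of $\mathcal R$ whose second factor has positive degree contribute nothing. The component in $U_0\otimes U_0$ contributes $1\otimes m$. Hence $Y\subseteq k\oplus U_{>0}$.

The first identity in (1) shows that $Y$ is a left coideal, so $Y\subseteq0\wedge(k\oplus U_{>0})$. By Lemma 3.2(d), the hypothesis therefore implies $\mathcal R(1\otimes m)=1\otimes m$.

Now apply $(\mathrm{id}\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}$ to $1\otimes m\otimes1$. We find that every second leg $u$ of $\mathcal R$ satisfies $u_1m\otimes u_2=m\otimes u$. By Lemma 3.2(c), $\mathcal R\in U\otimes U_{\ge0}$. Since $\mathcal R$ has degree zero, it is polarised. □

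**Lemma 3.4** *Every graded quasitriangular Hopf algebra has a canonical twist $J$ of degree zero such that $\mathcal R^J$ is polarised. If $\mathcal R$ is already polarised, then $J=1$.*

**Proof** The Hopf subalgebra $U_{\mathcal R}$ is graded, and a twist of it is a twist of $U$. We may therefore replace $U$ by $U_{\mathcal R}$, which is finite-dimensional. By Lemma 3.2(a) there is a unique $J\in Q_+\otimes N_-$ with

$$J(w\otimes m)=\mathcal R^{-1}(w\otimes m).\tag{8}$$

It has degree zero, and it equals $1$ when $\mathcal R$ is polarised.

The right coideal $Q_+$ acts on $m$ by the counit, so $q\xi=m\otimes qw$ for $q\in Q_+$. Likewise $n\xi=nm\otimes w$ for $n\in N_-$. Hence (3) and (8) give $\delta\xi=J(\xi\otimes\xi)$. Since $\delta$ is a coassociative module map,

$$(\Delta\otimes\mathrm{id})(J)J_{12}\,\xi^{\otimes3}=(\mathrm{id}\otimes\Delta)(J)J_{23}\,\xi^{\otimes3}.$$

Lemma 3.2(b) yields the first identity in (2). The others follow in the same way from the counit axioms of $M\otimes W$.

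As $(N_-)_0=k$ and $(\mathrm{id}\otimes\epsilon)J=1$, we have $J-1\in U_{>0}\otimes U_{<0}$. This element is nilpotent, so $J$ is invertible. Moreover $J_{21}$ fixes $w\otimes m$, because $U_{<0}w=0$. Therefore

$$\mathcal R^J(w\otimes m)=J_{21}^{-1}\mathcal RJ(w\otimes m)=w\otimes m,$$

and Lemma 3.3 applies to $U^J$. □

The next step is an analogue of Radford's projection theorem for double-bosonisation. It needs no grading.

**Proposition 3.5** *Let $(U,\mathcal R)$ be quasitriangular. Let $P_\pm$ be Hopf subalgebras with Hopf algebra projections $\pi_\pm$ onto a common Hopf subalgebra $H$. Suppose that*

$$\mathcal R\in P_-\otimes P_+,\qquad(\pi_-\otimes\mathrm{id})\mathcal R=(\mathrm{id}\otimes\pi_+)\mathcal R=:r.$$

*Then $(H,r)$ is quasitriangular, and $P_+=H\ltimes\tilde B$ and $P_-=\tilde C\rtimes H$ are bosonisations. The second legs of $E=r\mathcal R^{-1}$ form a finite-dimensional braided subgroup $B\subseteq\tilde B$, and its first legs form a copy of $\bar C$ in $\tilde C$. The inclusions extend to a morphism of quasitriangular Hopf algebras $U(B)\to U$.*

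**Proof** The element $r$ lies in $(H\otimes P_+)\cap(P_-\otimes H)=H\otimes H$. Applying the projections to (1) shows that it is a quasitriangular structure.

Define $\tilde B\subseteq P_+$ and $\tilde C\subseteq P_-$ as in the Preliminaries. Apply $\mathrm{id}\otimes\pi_+$ to $\Delta^{\rm op}(b)\mathcal R=\mathcal R\Delta b$, and $\pi_-\otimes\mathrm{id}$ to the same identity for $c$. For $b\in\tilde B$ and $c\in\tilde C$ this gives

$$(b\otimes1)r=r\,(b_1\otimes\pi_+b_2),\qquad(1\otimes c)r=r\,(\pi_-c_1\otimes c_2).$$

By (5), the coactions are those induced by $r$. Hence $P_\pm$ are bosonisations.

Write $E=f^a\otimes e_a$, with both families linearly independent and summation understood. Let $C$ and $B$ be their spans, paired by $\langle f^a,e_b\rangle=\delta^a_b$. From (1),

$$(\Delta\otimes\mathrm{id})E=r_{13}E_{23}r_{13}^{-1}E_{13},\qquad(\mathrm{id}\otimes\Delta)E=r_{13}E_{12}r_{13}^{-1}E_{13}.\tag{9}$$

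We also have $(\pi_-\otimes\mathrm{id})E=1=(\mathrm{id}\otimes\pi_+)E$. Applying $\pi_-$, respectively $\pi_+$, to the middle factor in (9) therefore gives $E_{13}$. Thus $C\subseteq\tilde C$ and $B\subseteq\tilde B$.

The element $E$ commutes with $\Delta^{\rm op}(h)$ for $h\in H$. Consequently

$$h\triangleright f^a\otimes e_a=h_3f^aSh_4\otimes(Sh_1)h_2e_a=f^ah_3Sh_4\otimes(Sh_1)e_ah_2=f^a\otimes e_a\triangleleft h.\tag{10}$$

So $C$ and $B$ are $H$-stable and the pairing is covariant. Using (5) and (10), we rewrite (9) as

$$\Delta f^a\otimes e_a=r^{-(1)}f^b\otimes r^{-(2)}\triangleright f^a\otimes e_ae_b,\qquad f^a\otimes\Delta e_a=(r^{(1)}\triangleright f^a)f^b\otimes e_a\otimes r^{(2)}e_b.$$

Apply $p_-$ to the first factor of the first identity, noting that $p_-(hc)=h\triangleright c$. Apply $p_+$ to the last factor of the second. We obtain

$$\Psi\bar\Delta f^a\otimes e_a=f^a\otimes f^b\otimes e_ae_b,\qquad f^a\otimes\underline\Delta e_a=f^af^b\otimes e_a\otimes e_b,\tag{11}$$

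where $\Psi$ is the braiding of left $H$-modules. In addition, $\epsilon(f^a)e_a=1=f^a\epsilon(e_a)$.

These identities say that $B$ and $C$ are braided sub-bialgebras and that the pairing identifies $C$ with $\bar C$. Both are stable under the antipodes. Indeed, the identity map of $B$ lies in the finite-dimensional convolution algebra $\mathrm{End}(B)$ and is invertible in $\mathrm{Hom}(B,\tilde B)$, so it is invertible in $\mathrm{End}(B)$; the same applies to $C$. By (11), $E^{-1}=f^a\otimes\underline Se_a$. Hence $\mathcal R=E^{-1}r$ is the element (7).

It remains to verify (6). For $b\in B$, (1) gives $E\,\Delta^{\rm op}(b)=r\Delta(b)r^{-1}E$. By (4) and (5),

$$r\Delta(b)r^{-1}=(b_{\underline1}\otimes1)\,r(1\otimes b_{\underline2})r^{-1}=b_{\underline1}r^{-(1)}\otimes b_{\underline2}\triangleleft r^{-(2)}.$$

Therefore

$$f^ar^{(2)}b_{\underline2}\otimes e_a(b_{\underline1}\triangleleft r^{(1)})=b_{\underline1}r^{-(1)}f^a\otimes(b_{\underline2}\triangleleft r^{-(2)})e_a.$$

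Pairing the second factor with $c\in\bar C$ yields

$$\langle r^{(1)}\triangleright c'',b_{\underline1}\rangle\,c'r^{(2)}b_{\underline2}=b_{\underline1}r^{-(1)}c''\,\langle r^{-(2)}\triangleright c',b_{\underline2}\rangle.\tag{12}$$

Finally, $c'\otimes c''=\Psi(c_{\bar1}\otimes c_{\bar2})$, the rule $hc=(h_1\triangleright c)h_2$ and (1) give

$$r^{(1)}\triangleright c''\otimes c'r^{(2)}=r^{(1)}\triangleright c_{\bar1}\otimes r^{(2)}c_{\bar2},\qquad r^{-(1)}c''\otimes r^{-(2)}\triangleright c'=c_{\bar1}r^{-(1)}\otimes r^{-(2)}\triangleright c_{\bar2}.$$

Substituting these into (12) gives (6). □

We now show that a polarised quasitriangular structure provides such projections.

**Lemma 3.6** *Let $\mathcal R$ be polarised. Then $P_+=U_{\ge0}\wedge0$ and $P_-=U_{\le0}\wedge0$ are graded Hopf subalgebras with the same component $H$ of degree zero. This is the largest subcoalgebra contained in $U_0$, and it contains the coradical of $U$. The projections $\pi_\pm$ to degree zero satisfy the hypotheses of Proposition 3.5.*

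**Proof** Since $\mathcal R^{\pm1}\in U\otimes U_{\ge0}$, we have $\Delta u\in U\otimes U_{\ge0}$ if and only if $\Delta^{\rm op}u\in U\otimes U_{\ge0}$. That is,

$$0\wedge U_{\ge0}=U_{\ge0}\wedge0.\tag{13}$$

Thus the graded subalgebra $P_+$ is a subcoalgebra. It is the largest subcoalgebra contained in $U_{\ge0}$, so it is stable under $S^{\pm1}$. The same argument with $U_{\le0}\otimes U$ applies to $P_-$. The degree zero component of either is then the largest subcoalgebra contained in $U_0$.

The legs of $\mathcal R$ form subcoalgebras, so $\mathcal R\in P_-\otimes P_+$. Both $(\pi_-\otimes\mathrm{id})\mathcal R$ and $(\mathrm{id}\otimes\pi_+)\mathcal R$ equal the component of $\mathcal R$ in $U_0\otimes U_0$.

If $n$ integers have sum greater than $-n$, then one of them is non-negative. Hence $\bigwedge^nU_{\ge0}\supseteq U_{>-n}$, and by (13),

$$\textstyle\bigwedge^nP_+=\big(\bigwedge^nU_{\ge0}\big)\wedge0\ \supseteq\ U_{>-n}\wedge0.$$

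The spaces on the right exhaust $U$, so $P_+$ contains the coradical. Likewise $P_-$ does, and hence so does $H=P_+\cap P_-$. □

**Lemma 3.7** *In this setting, multiplication $P_-\otimes\tilde B\to U$ is injective. The pair $(H,B)$ is graded, and $U(B)\to U$ is an injective graded map.*

**Proof** Suppose that $\sum p_ib_i=0$ is a nonempty relation, with the $b_i\in\tilde B$ homogeneous and linearly independent and the $p_i\in P_-$ nonzero. Let $d$ be the largest degree of a $b_i$. Apply $\Delta$ and keep the terms whose first factor has degree $d$:

$$\sum_{\deg b_i=d}\pi_-\big((p_i)_1\big)\,(b_i\triangleleft r^{(1)})\otimes(p_i)_2\,r^{(2)}=0.$$

Applying $p_+$ to the first factor gives $\sum_{\deg b_i=d} b_i\triangleleft r^{(1)}\otimes p_ir^{(2)}=0$. Acting from the right by $r^{-1}$ gives $\sum_{\deg b_i=d}b_i\otimes p_i=0$, a contradiction.

Since $E$ has degree zero, $B$ and $\bar C$ are graded subspaces and their pairing has degree zero. Also $B_0\subseteq\tilde B\cap H=k$. The remaining assertions follow. □

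Lemmas 3.4, 3.6 and 3.7, Proposition 3.5 and (F) prove Theorem 3.1(i).

**Remark 3.8** Applied to the double-bosonisation of a graded pair, this procedure returns the same pair. Here $J=1$, $P_-\supseteq\bar CH$ and $\tilde B\supseteq B$. Since $\bar CH\otimes B\to U(B)$ is already onto, Lemma 3.7 forces both inclusions to be equalities. The element $E$ is $\sum f^a\otimes e_a$ by (7).

Part (ii) of the theorem is the next lemma, applied to $U^J$.

**Lemma 3.9** *Let $\mathcal R$ be polarised, and let $U'=U(B)\subseteq U$. Then $U'=U$ if and only if* (T) *holds.*

**Proof** Suppose that $U=U(B)$, and let $\rho:U\to\mathrm{End}\,V$ be transparent. Then

$$(\mathrm{id}\otimes\rho)\mathcal R=(\mathrm{id}\otimes\rho)\mathcal R_{21}^{-1}.$$

The first legs on the left lie in $U_{\le0}$, and those on the right lie in $U_{\ge0}$. Each side therefore equals its part in $U_0\otimes\mathrm{End}\,V$. These parts are $(\mathrm{id}\otimes\rho)r$ and $(\mathrm{id}\otimes\rho)r_{21}^{-1}$ respectively. Hence $(\mathrm{id}\otimes\rho)E=1=(\mathrm{id}\otimes\rho)E_{21}$. So $B$ and $\bar C$ act on $V$ by their counits, and (T) follows from $U=\bar CHB$.

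Conversely, assume (T). By (F), $U=\bigoplus_ix_iU'$ for a homogeneous basis $\{x_i\}$ with $x_1=1$. The module $V=U/UU'^+$ has the classes $\bar x_i$ as a basis.

We claim that $V$ is transparent. For any module $V'$, the element $\mathcal R_{21}\mathcal R\in U'\otimes U'$ fixes $V'\otimes\bar1$ pointwise. It commutes with $\Delta(U)$, and $V'\otimes\bar1$ generates $V'\otimes V$, because

$$y\otimes\bar u=\Delta(u_2)\big((S^{-1}u_1)y\otimes\bar1\big).$$

This proves the claim. Since $x_i\bar1\ne0$, condition (T) shows that every $x_i$ has degree zero.

Let $d$ be the top degree of $B$. It is the top degree of $U'$, and hence of $U$. In the coproduct of an element of $U_d$, the second factors have degree at most $d$, so the first factors have non-negative degree. Thus $U_d\subseteq P_+$.

By (F) again, $P_+$ has a homogeneous basis $\{y_j\}$ over $HB$. Each $y_jB_d$ is nonzero, so $y_j$ has degree zero and lies in $H$. Hence $P_+=HB$, and $U_d\subseteq U'$. But $0\ne x_iB_d\subseteq U_d\cap x_iU'$ for every $i$. So $x_1$ is the only basis element, and $U=U'$. □

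**Remark 3.10** Every double-bosonisation, graded or not, has projections as in Proposition 3.5. For $H=k$, that proposition is Radford's map from a quantum double [9]. Condition (T) is a real restriction: for the enveloping algebra of $sl_2$, with its root grading and $\mathcal R=1\otimes1$, all modules are transparent and $B=k$.

## 4 Recovering $(H,B)$ from the twist class of $U(B)$

We now prove Theorem 3.1(iii). Let $(H,B)$ be a graded pair. By Remark 3.8 and Lemma 3.9, $U(B)$ satisfies (T).

If $G$ is a twist of $H$, then $U(B)^G$ has a polarised quasitriangular structure and satisfies (T). Its subalgebra $P_+$ is $(H\ltimes B)^G$, since conjugation by $G$ preserves $U_{\ge0}\otimes U$. By Lemma 3.9,

$$U(B)^G=U(B^G)\tag{14}$$

for a graded pair $(H^G,B^G)$ with $H^G\ltimes B^G=(H\ltimes B)^G$. Thus double-bosonisation is well defined on twist-equivalence classes. It is surjective by parts (i) and (ii). For injectivity we need Lemma 3.2(b) without a restriction on $\dim H$.

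**Lemma 4.1** *For $U=U(B)$, the map $h\mapsto hw$ is a bijection $H\to W_0$, and $M\otimes W$ is free of rank one on $\xi$.*

**Proof** We have $U=\bar C\otimes P_+=P_-\otimes_HP_+$. Applying the antipode gives $U=P_+\otimes_HP_-=P_+\otimes\bar C$. Hence $U/UP_+^+\cong\bar C$ and $U/U\bar C^+\cong P_+$. The degrees occurring in these quotients show that they are $M$ and $W$. In particular $W_0\cong H$.

For $p\in P_+$ and $c\in\bar C$ we have $pc\,\xi=p_1cm\otimes p_2w$. So $u\mapsto u\xi$ is identified with the map

$$P_+\otimes M\to M\otimes P_+,\qquad p\otimes x\mapsto p_1x\otimes p_2.$$

This has the inverse $x\otimes p\mapsto p_2\otimes(S^{-1}p_1)x$. □

**Proposition 4.2** *Let $(H,B)$ and $(H',B')$ be graded pairs. If $U(B')\cong U(B)^F$ for a twist $F$ of degree zero, then the pairs are twist-equivalent.*

**Proof** Put $U=U(B)$. For $X\in U^{\otimes n}$ of total degree zero, the vector $Xw^{\otimes n}$ lies in $W_0^{\otimes n}$. Hence there is a unique $\overline X\in H^{\otimes n}$ with $Xw^{\otimes n}=\overline Xw^{\otimes n}$.

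The map $X\mapsto\overline X$ is multiplicative, because right multiplication by $H$ descends to $W$ and commutes with the left action. It commutes with coproducts and counits, because $W$ is a module coalgebra and $w$ is grouplike. Therefore $G=\overline F$ is a twist of $H$. Using (14), replace $U$ by $U^G$ and $F$ by $G^{-1}F$. We then have

$$F(w\otimes w)=w\otimes w,\qquad F(m\otimes m)=m\otimes m,\tag{15}$$

the second identity holding for every twist of degree zero.

The identity functor, with the action of $F$ as tensor structure, is a braided equivalence from $U^F$-modules to $U$-modules. By (15) it carries the coalgebras $M$ and $W$ of $U^F$ to those of $U$. The action of $F$ on $M\otimes W$ is therefore an isomorphism from the image of the tensor product coalgebra of $U^F$ to that of $U$.

Both $U$ and $U^F$ are double-bosonisations of graded pairs. For each of them, $\xi$ is a free generator by Lemma 4.1 and is grouplike by (3). It follows that $\eta=F(m\otimes w)$ freely generates the $U$-module $M\otimes W$, and that $\delta\eta=F(\eta\otimes\eta)$.

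Write $\eta=x\xi$. Then $x$ is invertible and has degree zero, and $\delta\eta=\Delta(x)(\xi\otimes\xi)$. Comparing the two expressions for $\delta\eta$ gives

$$F=\Delta(x)(x^{-1}\otimes x^{-1}).$$

Consequently $u\mapsto xux^{-1}$ is an isomorphism $U\to U^F$ of graded quasitriangular Hopf algebras. By Remark 3.8 it induces an isomorphism of their graded pairs. □

The proof of Theorem 3.1 is now complete.

## 5 Factorisable quantum groups and quantum doubles

Factorisable Hopf algebras always satisfy (T). In characteristic zero we can also drop the assumption on the degree of $\mathcal R$.

**Lemma 5.1** *Let $(U,\mathcal R)$ be factorisable and $\mathrm{char}\,k=0$. Then $\mathcal R$ has degree zero for every grading of the Hopf algebra $U$.*

**Proof** Grade the quantum double $D(U)$ by placing $(U_n)^*$ in degree $-n$. Let $p:D(U)\to U$ be the Hopf algebra projection with $p(\phi)=(\phi\otimes\mathrm{id})\mathcal R$ for $\phi\in U^*$. We must show that $p$ is graded.

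For factorisable $U$, the projections associated to $\mathcal R$ and $\mathcal R_{21}^{-1}$ combine, through the coproduct, into an algebra isomorphism $D(U)\cong U\otimes U$ [25]. Up to the order of the factors, it takes $\ker p$ to $U\otimes U^+$. The dual of $U^+/(U^+)^2$ is the space of primitive elements of $U^*$. This space vanishes, since $U^*$ is finite-dimensional and $\mathrm{char}\,k=0$. Hence $(\ker p)^2=\ker p$.

Let $\theta$ be the derivation which multiplies elements of degree $n$ by $n$, and put $\partial=\theta p-p\theta$. Then

$$\partial(xy)=\partial(x)p(y)+p(x)\partial(y).$$

So $\partial$ vanishes on $(\ker p)^2=\ker p$. It also vanishes on $U$, and $D(U)=U\oplus\ker p$. Thus $\partial=0$, and $p$ is graded. □

**Corollary 5.2** *Let $U$ be a factorisable Hopf algebra in characteristic zero, with any $\mathbb Z$-grading. Then $U^J=U(B)$ for a graded pair $(H,B)$ with $H$ factorisable, and this pair is unique up to twisting. In particular,*

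$$\sum_n\dim U_n\,t^n=\dim H\cdot\beta(t)\beta(t^{-1}),\qquad\beta(t)=\sum_n\dim B_n\,t^n.$$

**Proof** By Lemma 5.1 and Theorem 3.1, only the factorisability of $H$ remains. The surjection $\epsilon\otimes\mathrm{id}\otimes\epsilon:U(B)\to H$ sends $pp'$ to $\pi_-(p)\pi_+(p')$ for $p\in P_-$ and $p'\in P_+$. Applied to the second factor of $\mathcal R^J_{21}\mathcal R^J$, it gives $r_{21}r$. So every element of $H$ is a second leg of $r_{21}r$. This last step also follows from [7]. □

Call a factorisable Hopf algebra *cuspidal* if none of its twists admits a nontrivial $\mathbb Z$-grading.

**Corollary 5.3** *In characteristic zero, every factorisable Hopf algebra is obtained from a cuspidal one by finitely many twists and double-bosonisations of graded pairs.*

**Proof** If $U$ is not cuspidal, then by Corollary 5.2 some twist of it is $U(B)$, with $B\ne k$ and $H$ factorisable. Since $\dim H<\dim U$, induction applies. □

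**Example 5.4** *Let $A$ be any finite-dimensional graded Hopf algebra, over any field, and let $T$ be the middle factor of its triangular decomposition in Theorem A.1. Then $D(A)^J=U(B)$ with*

$$\dim H=(\dim T)^2,\qquad\dim B=\dim A/\dim T.$$

*The twist cannot in general be omitted.*

**Proof** The double is factorisable and its canonical element has degree zero, so Theorem 3.1 applies. The connected graded algebras $B$ and $N_\pm\subseteq A$ are coideal subalgebras, and hence Frobenius [19]. Their extreme components are therefore one-dimensional.

It follows that the top component of $U(B)$ has dimension $\dim H$, and that the top and bottom components of $A$ each have dimension $\dim T$. Comparing with the top component of $D(A)=A^*\otimes A$ gives the first formula. The second follows from $\dim U(B)=\dim H\,(\dim B)^2$.

Now take $A=u_q(sl_2)$ over $\mathbb C$, at a root of unity of odd order at least $3$, with its root grading. The matrix coefficients of the two-dimensional simple module span a simple subcoalgebra of $D(A)$ with nonzero components in degrees $\pm1$. By Lemma 3.6, $D(A)$ is not isomorphic, as a graded Hopf algebra, to the double-bosonisation of any graded pair. □

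## A Appendix: Triangular decomposition of graded Hopf algebras

Throughout this appendix $U$ is a finite-dimensional graded Hopf algebra, not necessarily quasitriangular. Define

$$Q_+=U_{\ge0}\wedge0,\quad N_+=(k\oplus U_{>0})\wedge0,\quad Q_-=0\wedge U_{\le0},\quad N_-=0\wedge(k\oplus U_{<0}).$$

The first two are right coideal subalgebras and the last two are left coideal subalgebras. For $u\in U_0$, the conditions $\Delta u\in U_{\ge0}\otimes U$ and $\Delta u\in U\otimes U_{\le0}$ agree. Hence $Q_+$ and $Q_-$ have the same component of degree zero, $T=Q_+\cap Q_-$.

**Theorem A.1** *Multiplication $N_-\otimes T\otimes N_+\to U$ is bijective, and $Q_\pm=TN_\pm=N_\pm T$.*

Skryabin's theorem [19, Theorem 6.1] states that a right coideal subalgebra $K$ of $U$ is Frobenius, and that every relative Hopf module in $\mathcal M^U_K$ is free over $K$. We need a homogeneous basis, which does not follow from freeness alone. The following argument is a graded variant of the Frobenius–Perron approach to freeness in [26].

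**Lemma A.2** *If $K$ is a graded right coideal subalgebra, then $U$ has a homogeneous basis as a right $K$-module.*

**Proof** Let $\Gamma$ be the split Grothendieck group of finite-dimensional graded projective right $K$-modules, with $t$ acting by the shift. By [27], $\Gamma$ is a free $\mathbb Z[t^{\pm1}]$-module of finite rank, and setting $t=1$ gives the corresponding ungraded group.

For a graded right $K$-module $X$, let $K$ act diagonally on $X\otimes U$. With the coaction $\mathrm{id}\otimes\Delta$ this is a relative Hopf module. It is therefore free as an ungraded module, and projective as a graded one. So $[X]\mapsto[X\otimes U]$ defines an endomorphism $L$ of $\Gamma$. Its specialisation $L(1)$ has rank one, since its image consists of multiples of $[K]$.

Let $h(t)=\sum_n\dim U_n\,t^n$. For $X=K$ or $X=U$, the graded bijection $x\otimes u\mapsto x_1\otimes ux_2$ takes the action on the first factor of $X\otimes U$ to the diagonal action. Thus

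$$L[K]=h[K],\qquad L[U]=h[U].$$

For $X=U$ the bijection is $U$-linear, which also gives $L^2=hL$.

Hence $L/h$ is an idempotent over $\mathbb Q(t)$, and $\mathrm{tr}\,L=h\cdot\mathrm{rank}\,L$. The same holds at $t=1$, where $h(1)\neq0$. So $\mathrm{rank}\,L=\mathrm{rank}\,L(1)=1$. It follows that $[U]=g[K]$ for some $g\in\mathbb Q(t)$.

The Hilbert series of $X/XK^+$ is a $\mathbb Z[t^{\pm1}]$-linear function of $[X]$, with value $1$ at $[K]$. So $g$ is the Hilbert series of $U/UK^+$. By the Krull–Schmidt theorem, $U$ is a direct sum of shifts of $K$. □

Regard $U$ as a left $M$-comodule by $u\mapsto u_1m\otimes u_2$.

**Lemma A.3** *We have $M=U/UQ_+^+$ and $\dim U=\dim M\cdot\dim Q_+$. The $M$-coinvariants of $U$ are exactly $Q_+$.*

**Proof** Let $d$ be the top degree of $U$. In the coproduct of an element of $U_d$ the second factors have degree at most $d$. Hence $U_d\subseteq Q_+$.

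Let $\{x_i\}$ be a homogeneous basis of $U$ over $Q_+$. Each $x_iU_d$ is nonzero, so $\deg x_i\le0$. Then

$$U_d=\bigoplus_{\deg x_i=0}x_iU_d,$$

so exactly one $x_i$ has degree zero. Thus $U/UQ_+^+$ vanishes in positive degrees and is one-dimensional in degree zero. This means that $U_{\ge0}^+\subseteq UQ_+^+$, which proves the first two assertions.

The coinvariants form a right coideal subalgebra $Q'\supseteq Q_+$. Applying the counit gives $um=\epsilon(u)m$ for $u\in Q'$, so $UQ'^+=UQ_+^+$. By freeness, $\dim Q'=\dim U/\dim M=\dim Q_+$. □

The coradical of $M$ is $km$. Every nonzero $M$-comodule therefore has a nonzero coinvariant, and a comodule map is injective as soon as it is injective on coinvariants. In particular, a linear projection of a comodule $X$ onto its coinvariants $X^{\rm co}$ induces an embedding $X\to M\otimes X^{\rm co}$. Hence

$$\dim X\le\dim M\cdot\dim X^{\rm co}.\tag{16}$$

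**Lemma A.4** *Multiplication $N_-\otimes Q_+\to U$ is bijective.*

**Proof** Let $M$ coact on the first factor of $N_-\otimes Q_+$. Multiplication is then a comodule map. By Lemma A.3, the coinvariants of its source are $(N_-\cap Q_+)\otimes Q_+=1\otimes Q_+$. So multiplication is injective, and $\dim N_-\le\dim M$.

For the opposite inequality, grade $U^*$ by $(U^*)_n=(U_n)^*$. The annihilator of $U_{\ge0}^+$ is $k\epsilon\oplus(U^*)_{<0}$. The annihilator of the left ideal $U\,U_{\ge0}^+$ is the largest left coideal contained in this space. That is, $M(U)^*=N_-(U^*)$. Applying the inequality already proved to $U^*$ gives

$$\dim M(U)=\dim N_-(U^*)\le\dim M(U^*)=\dim N_-(U).$$

Thus $\dim N_-=\dim M$, and Lemma A.3 gives surjectivity. □

**Proof of Theorem A.1** Lemma A.4 applied to $U^{\rm op}$ shows that $Q_+\otimes N_-\to U$ is also bijective. So multiplication maps both $N_-\otimes T$ and $T\otimes N_-$ injectively into $Q_-$.

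On the other hand, $Q_-$ is an $M$-subcomodule of $U$ with coinvariants $T$. By (16), $\dim Q_-\le\dim N_-\cdot\dim T$. Both maps are therefore bijective.

Passing to $U^{\rm cop}$ and reversing the grading interchanges $Q_\pm$ and interchanges $N_\pm$. This gives the same statement for $Q_+$. The theorem now follows from Lemma A.4. □

**Proof of Lemma 3.2** (a) Lemmas A.3 and A.4 give $N_-\cong M$. Since $U\cong Q_+\otimes N_-$, the quotient $U/UN_-^+\cong Q_+$ has no negative degrees. Hence $UN_-^+=U\,U_{<0}$, and $Q_+\cong W$.

(b) The map $u\mapsto u_1m\otimes u_2w$ is a map of left $M$-comodules. On the coinvariants it is $q\mapsto m\otimes qw$, which is injective by (a). The dimensions agree by (a) and Lemma A.3.

(c) This is part of Lemma A.3.

(d) Apply (a) with the grading reversed. It shows that $0\wedge(k\oplus U_{>0})$ maps bijectively onto $U/U\,U_{\le0}^+$, which is a quotient of $W$. □
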